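# Density Contrast in Granular Flow: An Exact Long-Time Theory of Interacting Kinetic Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Leibig modeled the formation of density patterns in a vertical tube by a random sequence of uniform regions whose interfaces travel as kinetic waves and merge on contact. Their simulations indicated that the mean contrast $M(t)$ between neighboring regions levels off near the full range $2W$ of the initial densities. We prove that $M(t)\to2W$ and determine the leading asymptotics. In their model the number of interfaces decays as $t^{-2/3}$, and $2W-M(t)$ as $t^{-1/3}$. We obtain the corresponding laws, with their amplitudes, for general concave fluxes and for density distributions with power-law edges. The scaled survival probability of an interface is given exactly by a linear integral equation. A finite periodic system freezes into two regions, and we also find the limiting distribution of its final contrast.

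---

Sand falling through a narrow vertical tube can organize itself into dense plugs separated by dilute stretches [1]. Lee and Leibig [2] interpreted these patterns as kinetic waves [3] and proposed a model for their formation. The tube is divided at random into regions of constant density, each interface moves at the velocity dictated by mass conservation, and interfaces merge when they meet. They calculated the initial growth of the mean contrast $M(t)$. At long times they relied on simulation, which showed $M(t)$ settling near $2W$. Following a companion study by Leibig [4], they attributed this to the survival of the initial interfaces of largest contrast. (We know Ref. [4] only through its summary in Ref. [2].)

To our knowledge, neither this limit nor the rate of approach has been derived. The exact statistical theories of kinetic waves [5–8] concern entropy solutions, in which only jumps of one sign persist, whereas the model of Ref. [2] keeps jumps of both signs. The closest solved problem is the clustering of cars on a one-lane road [9], where the slowest cars survive and the edge of the velocity distribution sets the exponents. Here an interface carries two random densities and can be destroyed from either side.

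In this paper, we solve the long-time problem. We show that a strong interface is, asymptotically, destroyed only by a stronger one. Its fate is then decided by the records of a Poisson process, which can be treated exactly. We next count the short-lived regions left behind by collisions. They are rare, but they contribute to $2W-M(t)$ at leading order.

We first specify the model. At $t=0$, region $i$ occupies $(x_{i-1},x_i)$ and has density $\rho_i$. Interface $i$ sits at $x_i$, with $x_0=0$. All lengths and densities are independent. The lengths are exponential, and their mean is our unit of length. The densities have a probability density $g$ on $[\rho_-,\rho_+]$, with mean $\rho_o$ and range $2W=\rho_+-\rho_-$. We assume that $g$ is bounded on compact subsets of the open interval and that

$$
g(\rho_-+\alpha)\sim g_-\alpha^{\mu-1},\qquad g(\rho_+-\beta)\sim g_+\beta^{\nu-1}\qquad(\alpha,\beta\downarrow0),\tag{1}
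$$

with $\mu,\nu,g_\pm>0$. The sign $\sim$ means that the ratio tends to one.

The flux $j(\rho)$ is any $C^2$ function with $j''<0$ on $[\rho_-,\rho_+]$. We reverse the $x$ axis, which replaces $j$ by the convex function $f=-j$. An interface between densities $a$ and $b$ then has velocity

$$
U(a,b)=\frac{f(a)-f(b)}{a-b},\qquad U(a,a)\equiv f'(a).\tag{2}
$$

Both partial derivatives of $U$ are continuous and positive. A region whose length reaches zero is deleted, and its two interfaces are replaced by one.

Let $n(t)$ be the number of interfaces at time $t$ per initial interface, and let $M(t)$ be the mean absolute density jump across them. These are ergodic averages on the infinite line. Since velocities are bounded, they are also the limits, at fixed $t$, of the quantities measured in Ref. [2] on a ring of $N_0\to\infty$ regions.

To state the results, put $U_*=U(\rho_-,\rho_+)$ and

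$$
\begin{gathered}
\lambda_-=U_*-f'(\rho_-),\quad \lambda_+=f'(\rho_+)-U_*,\quad w_\pm=|\rho_\pm-\rho_o|,\quad \chi_\pm=\lambda_\pm/w_\pm,\\
\gamma=\mu+\nu,\quad \theta=g_-g_+\chi_-^{-\mu}\chi_+^{-\nu},\quad \epsilon=(\theta t)^{-1/(\gamma+1)},\quad \xi=\epsilon t .
\end{gathered}\tag{3}
$$

On the quadrant $A,B>0$, let $dm=A^{\mu-1}B^{\nu-1}dA\,dB$ and $\Lambda(\sigma)=m\{A+B<\sigma\}$. For $0\le z\le\sigma$, define $\Phi$ by

$$
\Phi(\sigma,z)=e^{-\Lambda(\sigma)z}+\int_0^z dz'\,e^{-\Lambda(\sigma)(z-z')}\int_{A>z',\,A+B<\sigma}\Phi(A+B,z')\,dm .\tag{4}
$$

This Volterra equation has a unique locally bounded solution, obtained by iteration, since the $l$th term is at most $(\Lambda z)^l/l!$. Let $\tilde\Phi$ be the solution with $\mu$ and $\nu$ exchanged, and set

$$
S(A,B)=\Phi(A+B,A)\,\tilde\Phi(A+B,B),\qquad (K,K_-,K_+)=\int(1,A,B)\,S\,dm .\tag{5}
$$

Our main result is that, as $t\to\infty$,

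$$
n(t)\sim 2K\theta\,(\theta t)^{-\gamma/(\gamma+1)},\tag{6}
$$

$$
2W-M(t)\sim\frac1K\left[\frac{K_-}{\chi_-}+\frac{K_+}{\chi_+}+\frac{w_+\Omega_-}{2\lambda_-}+\frac{w_-\Omega_+}{2\lambda_+}\right](\theta t)^{-1/(\gamma+1)} .\tag{7}
$$

The constants $\Omega_\pm$ are the Poisson averages given in Eq. (24) below. All five constants $K,K_\pm,\Omega_\pm$ are finite and depend only on $\mu$ and $\nu$, and $K,K_\pm$ are positive.

A ring of $N_0$ regions almost surely freezes into exactly two regions. As $N_0\to\infty$, its final contrast obeys

$$
(\theta N_0)^{1/\gamma}\,[2W-M(\infty)]\ \longrightarrow\ A/\chi_-+B/\chi_+\tag{8}
$$

in distribution, where $(A,B)$ has the law $e^{-\Lambda(A+B)}dm$.

The case studied in Ref. [2] has uniform densities, so that $\mu=\nu=1$, and the flux $j=J_o(\rho/R)(1-\rho/R)$. For $N_0$ initial interfaces per length $L$, put $\tau=4WJ_oN_0t/(R^2L)$. Equations (6)–(8) become

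$$
n\sim2K\tau^{-2/3},\qquad 1-\frac{M}{2W}\sim\frac{2K_-+\Omega_-}{K}\,\tau^{-1/3},\qquad
P\!\left(1-\frac{M(\infty)}{2W}>\frac{z}{\sqrt{N_0}}\right)\to e^{-z^2/2}.\tag{9}
$$

We now derive these results, beginning with some exact properties of the dynamics. Let $H(x,t)$ be the cumulative mass, familiar from traffic theory [10], with $\partial_xH=\rho$, $\partial_tH=-f(\rho)$ and $H(0,0)=0$. Equation (2) makes $H$ continuous, and its graph over each region is a plane. By strict convexity, three planes of distinct densities meet in a single point. A fourth passes through that point with probability zero, so collisions involve only two interfaces. Arbitrarily long regions occur, and they split the evolution up to any given time into finite groups.

Call an interface *rising* if the density increases to the right across it, and *falling* otherwise. A region with left and right neighbors of densities $a$ and $c$ shrinks exactly when $a>c$. Hence every interface created in a collision is falling. A rising interface is therefore an original one, and it moves at constant velocity until it is destroyed. Likewise, any new right neighbor of a region is less dense than that region, and any new left neighbor is denser.

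A rising interface $k$ is destroyed when region $k$ or $k+1$ vanishes. We say that $i$ *kills* $k$ from the right if region $k+1$ vanishes while its right neighbor is region $i$. We say that $i$ kills $k$ from the left if region $k$ vanishes while its left neighbor is region $i+1$. The reflection $(x,\rho)\to(-x,-\rho)$ exchanges the two cases, so we write out only the first.

Let $T_k^+$ be the lifetime of $k$ when region $k$ is extended to $-\infty$, and $T_k^-$ its lifetime when region $k+1$ is extended to $+\infty$. We call these the right and left half-systems. The two sides cannot influence each other while $k$ exists. Thus its true lifetime is $\min(T_k^+,T_k^-)$, and the two times are independent given $\rho_k$ and $\rho_{k+1}$. Such a factorization is also used for ballistic annihilation [11].

It is useful to measure position by the two coordinates

$$
p=\frac{H-\rho_-x+f(\rho_-)t}{w_-},\qquad q=\frac{\rho_+x-f(\rho_+)t-H}{w_+}.\tag{10}
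$$

Both are nondecreasing in $x$. At $t=0$, their increments across a region have mean one. Along a rising interface $k$ with densities $a<b$, they equal $p_k(t)=p_k(0)+A_kt$ and $q_k(t)=q_k(0)-B_kt$, where $A_k$ and $B_k$ are the values of

$$
A(a,b)=\frac{a-\rho_-}{w_-}\,[U(a,b)-U(a,\rho_-)],\qquad
B(a,b)=\frac{\rho_+-b}{w_+}\,[U(b,\rho_+)-U(a,b)].\tag{11}
$$

We continue these linear functions of time beyond the lifetime of $k$.

Write $\alpha=a-\rho_-$ and $\beta=\rho_+-b$. As $\alpha,\beta\to0$, we have $A\sim\chi_-\alpha$ and $B\sim\chi_+\beta$. We call $\sigma=A+B$ the *defect* of the interface. For all $a\le b$ it is comparable to $\alpha(2W-\beta)+\beta(2W-\alpha)$, and hence to $\alpha+\beta$. If rising interfaces $k<i$ both exist at time $t$, monotonicity gives

$$
p_k(t)\le p_i(t),\qquad q_k(t)\le q_i(t).\tag{12}
$$

There is a partial converse. Suppose that $i$ kills $k$ from the right at time $T$, so that $c=\rho_i<\rho_k$. Put $d=\max(\rho_i,\rho_{i+1})$, $A'=A(c,d)$ and $B'=B(c,d)$. The right boundary of region $i$ never moves faster than $U(c,d)$, so the point $x_i+U(c,d)T$ is not to the left of the collision. Extend $p$ and $q$ affinely from region $i$, and compare their values at these two points. With $\Delta p=p(x_i,0)-p(x_k,0)$, and $\Delta q$ defined in the same way, we obtain

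$$
\Delta p-(A_k-A')T=\kappa\,[\Delta q-(B'-B_k)T]\ \ge0,\qquad \kappa=\frac{w_+(c-\rho_-)}{w_-(\rho_+-c)}.\tag{13}
$$

We next use this identity to show that a killer is essentially stronger than its victim. Fix a large time $t$ and put $\delta=1/\ln t$. Below, $C$ denotes a constant that may change from line to line, and a probability is *negligible* if it is smaller than every power of $t$.

Let $G$ be the following event. Whenever $|i|,|i'|\le t^2$ and $i'-i\ge\ln^4t$, the initial increments of $x$, $p$ and $q$ from $x_i$ to $x_{i'}$ lie within a factor $1\pm\delta$ of $i'-i$. We require this for every choice of $\rho_0$ and $\rho_1$, so that $G$ does not depend on them. By Bernstein's inequality, $G$ fails with probability at most $Ct^4e^{-(\ln t)^2/C}$, which is negligible.

Call a rising interface $k$ *isolated* if all other densities within $\ln^4t+2$ places of it lie between $\rho_k$ and $\rho_{k+1}$. For fixed $Q$, an interface with $\sigma_k\le Q\epsilon$ is isolated with probability $1-O(\epsilon^{\min(\mu,\nu)}\ln^4t)$.

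Suppose that $G$ holds, and that an isolated interface with $\sigma_k\le Q\epsilon$ and $|k|\le t^2/2$ is killed from the right by $i$ at a time $T\le2t$. We claim that, for large $t$, interface $i$ is rising and

$$
\sigma_i\le(1+C\delta)\sigma_k,\qquad |i-k|\le2\sigma_kT,\qquad p_i(T)-p_k(T)=O(\epsilon\xi).\tag{14}
$$

Isolation gives $i-k\ge\ln^4t$, and the bound on velocities gives $i-k\le Ct$. Thus $\Delta p$ and $\Delta q$ both equal $(i-k)[1+O(\delta)]$. Also $\kappa=O(\epsilon)$. Equation (13) implies $\Delta p-\kappa\Delta q\le(A_k+\kappa B_k)T$, which gives the second assertion. Both sides of Eq. (13) are then $O(\epsilon\sigma_kT)$. Since the square bracket there is nonnegative,

$$
A'+B'-\sigma_k\le(\Delta q-\Delta p)/T+O(\epsilon\sigma_k)=O(\delta\sigma_k).
$$

The defect of a pair $(c,c)$ is bounded away from zero, so $d>c$. Hence $i$ is rising and $(A',B')=(A_i,B_i)$, which proves the claim. For a kill from the left, $q$ replaces $p$. The argument also applies in the half-systems.

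The scale $\xi$ was chosen so that $\theta\epsilon^\gamma\xi=1$. The rescaled rising interfaces $(i/\xi,A_i/\epsilon,B_i/\epsilon)$ therefore converge, in each bounded window, to a Poisson process of intensity $dy\,dm$. Indeed, interfaces two or more places apart have independent densities, and adjacent ones cannot both have small defect. The Poisson approximation for locally dependent rare events [12] then has error $O(\xi\epsilon^{2\gamma})\to0$. We denote the limit points by $(y_i,\hat A_i,\hat B_i)$.

We now show that only defects of order $\epsilon$ survive. Call an isolated interface a *barrier* if its defect is at most $\epsilon$ and no other rising interface within $2\xi$ places has defect at most $2\epsilon$. By Eq. (14), on $G$ a barrier with $|k|\le t^2/2$ survives to time $t$.

By the Poisson limit, a block of $6\xi$ places contains a barrier in its middle $\xi$ places with probability bounded away from zero. These events are independent for disjoint blocks. Let $D$ be the number of places between the last barrier before $-3\xi$ and the first after $3\xi$. Then $D$ is independent of $\rho_0$ and $\rho_1$, and

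$$
P(D>z\xi)\le Ce^{-z/C}.\tag{15}
$$

In particular, $D\le t/C_0$ for any fixed $C_0$, up to a negligible probability. If interface $0$ is rising and exists at time $t$, Eq. (12) applied to these two barriers gives $\sigma_0t\le3D$. Hence, for $\rho_0<\rho_1$,

$$
P(\text{interface }0\text{ exists at time }t\mid\rho_0,\rho_1)\le Ce^{-\sigma_0/(C\epsilon)}+\text{negligible}.\tag{16}
$$

We also need a statement about regions. Assume $G$, let $C_0$ be large, and let $\xi\le D'\le t/C_0$. Suppose that two rising interfaces on either side of, or at, the origin exist at time $t$, are at most $D'$ places apart, and have defects at most $D'/t$. Then the following holds.

($*$) *Every region $l$ between them that exists at time $t$ has density within $CD'/t$ of $\rho_-$ or $\rho_+$. In the first case, interface $l$ is rising, has defect at most $CD'/t$, and exists at time $t-CD'$. In the second case, the same is true of interface $l-1$.*

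To see this, note that the two enclosing interfaces move at velocity $U_*+O(D'/t)$. Region $l$ therefore stays within $O(D')$ of $x_l+U_*t'$ for all $t'\le t$. By monotonicity, the value of $p$ on it at time $t$ is $p(x_l,0)+O(D')$. Evaluating $p$ on the plane of region $l$ gives

$$
(\rho_l-\rho_-)\,[U_*-U(\rho_-,\rho_l)]\,t=O(D').
$$

Thus $(\rho_l-\rho_-)(\rho_+-\rho_l)=O(D'/t)$. Take $\rho_l$ near $\rho_-$. Once its right boundary is falling it stays so, and it moves at less than $f'(\rho_l)\le U_*-\lambda_-/2$. This can last only for a time $O(D')$. Interface $l$ was therefore rising and existed at time $t-CD'\ge t/2$. Equation (12) at time $t/2$ bounds its defect, which proves ($*$).

We can now calculate the survival probability. Choose $\rho_0$ and $\rho_1$ so that $(A_0,B_0)/\epsilon\to(A,B)$, and add the tagged point $(0,A,B)$ to the Poisson process. Along any sequence of times, Skorokhod's representation lets us make the convergence of the points almost sure. Passing to a subsequence, we may also assume that $G$ holds, and that the points of any given bounded window are isolated, for all large $t$.

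The limit points have distinct positions and distinct defects. By Eq. (14), in any bounded window and for large $t$, a killer therefore has a *strictly smaller* defect than its victim.

Call a point $i>k$ a *right record* of $k$ if its defect is smaller than that of $k$ and of every point between them. We claim that

$$
\frac{T_k^+}{t}\ \longrightarrow\ \min_i\frac{y_i-y_k}{\hat A_k-\hat A_i},\tag{17}
$$

where $i$ runs over the right records of $k$ with $\hat A_i<\hat A_k$, and both sides are truncated at $2$.

First suppose that $i$ kills $k$ from the right at time $T$. If $i$ were not a record, the point $l$ of least defect between them would have a smaller defect than both. It must have been killed while regions $k+1$ and $i$ still existed, so its killer has an index in $[k,i]$. No such point has a smaller defect than $l$, which is a contradiction. Hence $i$ is a record. The last part of Eq. (14) shows that $T/t$ approaches the ratio in Eq. (17) for this $i$.

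Conversely, suppose that $k$ exists at time $st$, with $s\le2$, although some record satisfies $y_i+\hat A_is<y_k+\hat A_ks$. There are finitely many such records; take the one of least defect. By Eq. (12), it has been killed before time $st$. A killer on its left would have an index in $[k,i)$, and all points there have larger defects. Its killer $i'$ is therefore a right record of $i$, and so of $k$. By Eq. (14), $p_{i'}$ has met $p_i$ from above, so $y_{i'}+\hat A_{i'}s\le y_i+\hat A_is$. This contradicts the choice of $i$ and proves Eq. (17).

It follows that $P(T_0^+>t\mid\rho_0,\rho_1)\to\Phi(A+B,A)$, where $\Phi(\sigma,z)$ is the probability that every right record of a point at the origin with defect $\sigma$ satisfies $y_i+\hat A_i>z$.

The first record lies at an exponential distance $y$ of rate $\Lambda(\sigma)$. Its marks are distributed as $dm/\Lambda(\sigma)$ on $\{A+B<\sigma\}$. If $y>z$, all records satisfy the condition. Otherwise the first must have $\hat A>z'=z-y$, and the later records pose the same problem with parameters $(\hat A+\hat B,z')$. This is Eq. (4).

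By the independence of the two sides, the survival probability of interface $0$ tends to $S(A,B)$. Let $E_t$ be the event that interface $0$ is rising and exists at time $t$. Equation (16) permits dominated convergence, and gives

$$
P(E_t)\sim K\theta\epsilon^\gamma,\qquad
\langle\alpha+\beta;E_t\rangle\sim\theta\epsilon^{\gamma+1}\left(\frac{K_-}{\chi_-}+\frac{K_+}{\chi_+}\right).\tag{18}
$$

Here $\langle\,\cdot\,;E_t\rangle$ is the expectation restricted to $E_t$. The integrals in Eq. (5) converge by Eq. (16), and they are positive because $\Phi\ge e^{-\Lambda z}$.

We now turn to the regions that have no rising boundary, which we call *orphans*. Let $n_-$ and $n_+$ be the probabilities that region $0$ is an orphan at time $t$ with density below and above $\rho_o$, respectively. Write $a=\rho_0$ and $b=\rho_1$. Apply ($*$) to the two barriers. Up to a negligible probability, a low orphan requires

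$$
a<b,\qquad\sigma_0\le CD/t,\qquad t-CD\le T_0^+\le t.\tag{19}
$$

Fix everything except $a$. Let $X(t')$ be the right boundary of region $1$ when that region is extended to $-\infty$. It does not depend on $a$, and its velocity is at least $U(\rho_-,b)$. The time $T_0^+$ is the first solution of $X(t')=U(a,b)t'$, so it is nonincreasing in $a$. The product

$$
[U(a,b)-U(\rho_-,b)]\,T_0^+=X(T_0^+)-U(\rho_-,b)\,T_0^+
$$

is then nonincreasing in $a$ as well. If $a<a'$ both give a time in $[t-v,t]$, it follows that $a'-a\le C(a'-\rho_-)v/t$. For small $\alpha_0$ and $v/t$, the probability with respect to $a$ therefore satisfies

$$
P(\alpha\le\alpha_0,\ t-v\le T_0^+\le t)\le C\alpha_0^\mu\,v/t.\tag{20}
$$

Averaging over $b$ as well, we find that the conditions (19) have probability at most $C(D/t)^{\gamma+1}$ given the remaining data. By Eq. (15), $n_-=O(\epsilon^{\gamma+1})$.

The same estimate lets us impose the cutoffs $\sigma_0\le Q\epsilon$ and $t-T_0^+\le Q\xi$. The resulting error in $n_-/\epsilon^{\gamma+1}$ tends to zero as $Q\to\infty$, uniformly for large $t$. We may also assume $\rho_{-1}>a$. The contrary requires $\rho_{-1}\le\rho_-+O(\epsilon)$, an event of vanishing probability that is independent of $a$, $b$ and $T_0^+$.

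After time $T_0^+$, the right boundary of region $0$ falls behind the line $U(a,b)t'$ at the rate $\lambda_-+O(\epsilon)$. The region then shrinks steadily, because its left neighbors are denser than $a$ and its right neighbors less dense. Let $Y$ be its length at time $t$ in the left half-system. Region $0$ is then an orphan exactly when

$$
T_0^+\le t<T_0^-,\qquad Y>[\lambda_-+O(\epsilon)]\,(t-T_0^+).\tag{21}
$$

Given $a$ and $b$, the pair $(T_0^-,Y)$ is independent of $T_0^+$, so we treat the two sides separately.

On the left, delete the Poisson points with $y>0$. Equation (17) and its reflection determine which of the remaining points survive to time $1$. If the tagged point survives, let $k$ be the nearest survivor on its left and put $\Delta=\hat B_k-y_k-B$. This is the rescaled gap in $q$ between them. If the tagged point does not survive, put $\Delta=0$.

Apply ($*$) to the left barrier and interface $0$, with $D'=O(\xi)$. Every region between them at time $t$ borders a point that existed at time $t-o(t)$. Almost surely no limit point dies exactly at time $1$, so that point still exists at time $t$. Thus only regions $k+1$ and $0$ lie between $k$ and $0$. The coordinate $q$ increases by $O(\epsilon\xi)$ across the first, and by $(2W-\alpha)Y/w_+$ across the second. Since $\Delta$ has no atoms on $(0,\infty)$,

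$$
P(T_0^->t,\ Y>u\xi\mid a,b)\ \to\ P(w_+\Delta>2Wu)\tag{22}
$$

whenever $(A_0,B_0)/\epsilon\to(A,B)$ and $u>0$. Let $\bar\Delta(A,B)$ be the mean of $\Delta$.

On the right, fix the data and take $b$ with $\chi_+\beta/\epsilon\to B$, but let $a$ vary. Put $A_i^*=y_i+\hat A_i$. Call a point with $y_i>0$ *decisive* if, when the tagged point is $(0,A_i^*,B)$, it is a right record and attains the minimum in Eq. (17). That minimum is then $1$.

Almost surely the $A_i^*$ are distinct, and no $A_i^*+B$ equals the defect of a point. The proof of Eq. (17) holds for any configuration without ties, so it applies at these values of $A$. With probability tending to one, interface $0$ is isolated simultaneously for all $a$ within the cutoff.

Suppose that $a$ varies with $t$ in such a way that $T_0^+/t\to1$. Along a subsequence the killer is a fixed point $i$. Equation (14) gives $A_0/\epsilon\to A_i^*$, and Eq. (17) shows that $i$ is decisive. Conversely, if $i$ is decisive and $A_0/\epsilon\to A_i^*$, then $T_0^+/t\to1$ and the killer is $i$. In that case the planes of regions $0$, $1$ and $i$ meet at the collision. With $c=\rho_i$, this gives

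$$
T_0^+=\frac{\int_0^{x_i}[\rho(x,0)-c]\,dx}{(b-c)\,[U(a,b)-U(c,b)]}.\tag{23}
$$

The numerator is independent of $a$ and asymptotic to $w_-y_i\xi$. Also $\partial_aU(\rho_-,\rho_+)=\lambda_-/2W$. When the right side equals $t-u\xi$ with $0\le u\le Q$, we thus have $a-c\sim\epsilon y_i/\chi_-$, and so $A_0/\epsilon\to A_i^*$. For large $t$, the values of $a$ within the cutoffs are therefore exactly those supplied by Eq. (23) for the decisive points with $A_i^*+B<Q$. Differentiating Eq. (23) gives

$$
g(a)\,|da|\sim g_-\chi_-^{-\mu}\,\epsilon^{\mu+1}\,y_i\,(A_i^*)^{\mu-1}\,du .
$$

We multiply this by the probability (22), with $\lambda_-u$ in place of $u$, and integrate over $u$, $b$ and the data on the right. Equation (20) justifies dominated convergence. Letting $Q\to\infty$, we obtain

$$
\frac{n_-}{\theta\epsilon^{\gamma+1}}\to\frac{w_+\Omega_-}{2W\lambda_-},\qquad
\Omega_-=\int_0^\infty dB\,B^{\nu-1}\Big\langle\sum_{i\ \rm decisive}y_i\,(A_i^*)^{\mu-1}\,\bar\Delta(A_i^*,B)\Big\rangle .\tag{24}
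$$

The bound $n_-=O(\epsilon^{\gamma+1})$ shows that $\Omega_-$ is finite. Reflection gives $n_+/(\theta\epsilon^{\gamma+1})\to w_-\Omega_+/(2W\lambda_+)$, where $\Omega_+$ is $\Omega_-$ with $\mu$ and $\nu$ exchanged.

It remains to collect these results. Each rising interface borders two regions. If a region has two rising boundaries, one of them has a defect bounded away from zero, which is negligible by Eq. (16). Hence

$$
n(t)=2P(E_t)+n_-+n_++\text{negligible}.
$$

Together with Eq. (18), this proves Eq. (6). The signed jumps along any stretch of the tube have a bounded sum, so rising and falling interfaces carry the same total contrast per unit length. Thus $n(t)M(t)=2\langle2W-\alpha-\beta;E_t\rangle$, and

$$
n(t)\,[2W-M(t)]=2\langle\alpha+\beta;E_t\rangle+2W(n_-+n_+)+\text{negligible}.
$$

Substituting Eqs. (6), (18) and (24) proves Eq. (7).

Consider next a ring of $N_0$ regions. The spacings of uniformly placed points are independent exponentials multiplied by a common factor, and that factor only changes the unit of time. The total length is fixed. If no region shrinks, then none grows, and the two neighbors of every region have equal densities. As the densities are distinct, this requires that at most two regions remain. Collisions remove one region at a time, so the ring freezes with two regions and a single rising interface.

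To identify that interface, put $\epsilon=(\theta N_0)^{-1/\gamma}$ and $\delta=1/\ln N_0$. Define isolation and $G$ with $N_0$ in place of $t$, using arcs of at most $N_0$ regions. A killer is always less than one period from its victim, so the first inequality in Eq. (14) now holds with no restriction on $T$.

The pairs $(A_i,B_i)/\epsilon$ converge to a Poisson process of intensity $m$. With probability tending to one, the rising interface of least defect is isolated, and every other defect exceeds its defect by more than the factor $1+C\delta$. It can then never be killed, and $2W-M(\infty)$ is its value of $\alpha+\beta$. The Poisson point with the least $A+B$ has the law $e^{-\Lambda(A+B)}dm$, which proves Eq. (8).

For the model of Ref. [2], we have $\chi_\pm=2J_o/R^2$, $\theta=(2W\chi_\pm)^{-2}$ and $\Lambda=\sigma^2/2$. These give Eq. (9), and Eq. (4) reduces to

$$
\partial_z\Phi(\sigma,z)=-\frac{\sigma^2}{2}\,\Phi(\sigma,z)+\int_z^\sigma(\sigma'-z)\,\Phi(\sigma',z)\,d\sigma',\qquad\Phi(\sigma,0)=1 .
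$$

The record condition certainly holds if no point of defect below $\sigma$ has $y+\hat A\le z$. It certainly fails if some point has $y+\hat A+\hat B\le z$, because the point of least defect in $(0,y]$ is then a record that violates it. Therefore

$$
e^{-\sigma z^2/2+z^3/6}\le\Phi(\sigma,z)\le e^{-z^3/6}.
$$

Insert these bounds in Eq. (5). For the lower one, apply Jensen's inequality to the average over $A$ at fixed $A+B$. This gives

$$
1.13<\tfrac13\,4^{2/3}\,\Gamma(\tfrac23)\le K\le6^{2/3}\,\Gamma(\tfrac43)^2<2.64 .
$$

The run displayed in Ref. [2] has $N_0=400$ and $\tau\approx194$. The leading term of Eq. (9) then predicts about $23.8K$ interfaces, that is, between 27 and 63. The reported number is 33.

We have thus obtained the long-time behavior of the interacting kinetic wave model, including the exponents, the amplitudes and the final state of a finite system. Several questions remain. We have not evaluated $K$ in closed form, and $\Omega_\pm$ are given only as Poisson averages. The proof requires a concave flux and independent initial densities in a bounded range. Finally, the rising interfaces that control the pattern are those which an entropy condition would spread into fans. Lee and Leibig already cautioned that sharp interfaces may be unstable. Our results apply to a real tube only for as long as some mechanism keeps these interfaces sharp.

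---

[1] T. Pöschel, J. Phys. I France **4**, 499 (1994).

[2] J. Lee and M. Leibig, J. Phys. I France **4**, 507 (1994); arXiv:cond-mat/9307054.

[3] M. J. Lighthill and G. B. Whitham, Proc. Roy. Soc. A **229**, 281 and 317 (1955).

[4] M. Leibig, HLRZ preprint 42/93 (1993); Phys. Rev. E **49**, 184 (1994).

[5] L. Frachebourg and Ph. A. Martin, J. Fluid Mech. **417**, 323 (2000).

[6] G. Menon and R. Srinivasan, J. Stat. Phys. **140**, 1195 (2010).

[7] D. C. Kaspar and F. Rezakhanlou, Probab. Theory Relat. Fields **166**, 867 (2016); arXiv:1502.04795.

[8] Y. Zhang and A. Talebpour, arXiv:2610.23022 (2026).

[9] E. Ben-Naim, P. L. Krapivsky and S. Redner, Phys. Rev. E **50**, 822 (1994); arXiv:cond-mat/9402054.

[10] G. F. Newell, Transp. Res. B **27**, 281 (1993).

[11] J. Piasecki, Phys. Rev. E **51**, 5535 (1995).

[12] R. Arratia, L. Goldstein and L. Gordon, Ann. Probab. **17**, 9 (1989). We use the following form. Suppose that each event of a finite family is independent of all those outside its neighborhood. Their indicator process then differs in total variation from the independent Poisson process with the same means by at most a constant times $b_1+b_2$. Here $b_1$ is the sum of the products of probabilities over neighboring pairs, including each event with itself, and $b_2$ is the sum of the joint probabilities of distinct neighbors.
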